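\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\newcommand{\mE}{{\mathbb E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{On the base size of strongly regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The base size of a graph is the least number of vertices whose pointwise stabilizer in the automorphism group is trivial. We prove that a nontrivial nongraphic strongly regular graph on $n$ vertices has base size at most $(1+o(1))\log_2 n$. The constant~$1$ is best possible. This answers a question of Dbouk, Germany, Mouawad, and Najem. The proof combines orbit counting with a study of abelian groups acting on an eigenspace of the graph.
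\end{abstract}

\maketitle

\section{Introduction}

A $k$-regular graph on $n$ vertices is \emph{strongly regular} with parameters $(n,k,\lambda,\mu)$ if two distinct vertices have $\lambda$ common neighbors when they are adjacent and $\mu$ when they are not. Following Babai, we call such a graph \emph{trivial} if it or its complement is disconnected. We call it \emph{graphic} if it or its complement is the line graph of a complete or complete bipartite graph. These graphs have very large automorphism groups, and our concern is how symmetric the others can be.

A \emph{base} of a permutation group $G$ is a set of points whose pointwise stabilizer is trivial. The least size of a base is denoted by $b(G)$, and for a graph $\Gamma$ we put $b(\Gamma)=b(\aut(\Gamma))$. Clearly, $|\aut(\Gamma)|\le n^{b(\Gamma)}$. Babai~\cite{B80} proved that $b(\Gamma)=O(\sqrt n\log n)$ for nontrivial strongly regular graphs. For the nongraphic ones, the resulting bound on $|\aut(\Gamma)|$ was improved in~\cite{S} and~\cite{BCSTW}, and Babai conjectured that it can be made quasipolynomial~\cite{B15}.

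The conjecture was recently proved by Dbouk, Germany, Mouawad, and Najem~\cite{DGMN}, and independently in~\cite{WL}: one has $b(\Gamma)\le C\log n$ for an absolute constant~$C$. (All logarithms written $\log$ are binary.) On the other hand, the symplectic graphs over the field of two elements have base size $\log(n+1)$, see \cite[Section~9]{DGMN}. This led to the following problem, posed in \cite[Section~12]{DGMN}.\medskip

{\bf Question:} {\it does the inequality $b(\Gamma)\le(1+o(1))\log n$ hold for all nontrivial nongraphic strongly regular graphs?}\medskip

We show that it does.

\begin{theorem}\label{main}
Every nontrivial nongraphic strongly regular graph on $n$ vertices has a base of size at most $(1+o(1))\log n$, where the error term depends only on~$n$.
\end{theorem}

The symplectic graphs show that the leading constant cannot be lowered. Theorem~\ref{main} also gives $|\aut(\Gamma)|\le n^{(1+o(1))\log n}$. A bound of this strength was obtained in \cite[Theorem~1.11]{B15} for groups acting primitively on the vertices. Our proof does not use the results of \cite{DGMN,WL}. Those papers also bound the Weisfeiler--Leman dimension, whereas we bound only the base size.

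We outline the proof, assuming that $k<n/2$. If $k=n^{1-o(1)}$, then the neighborhood of a random vertex cuts almost every large orbit of a group of automorphisms in two. Small orbits need not be cut, but a rank estimate shows that they cannot greatly outnumber the large ones. Hence each new base vertex nearly doubles a weighted count of the orbits, which accounts for the constant~$1$ (Section~\ref{sdense}).

For smaller $k$, we look at the abelian subgroups of $\aut(\Gamma)$. Their base sizes control the order of the whole group (Section~\ref{sgroup}); this is the only step that uses the classification of finite simple groups. In an abelian group, the operators of averaging over two vertex stabilizers commute. Applied to an eigenspace of $\Gamma$, this observation forces the stabilizers of most pairs of adjacent vertices to generate a subgroup of large index, and a bounded base results (Section~\ref{ssparse}). The argument does not cover certain graphs of nets and Steiner systems, which are treated in Section~\ref{sgeom}.

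The sparse case yields more than Theorem~\ref{main} requires. If $k\le n^{1-\gamma}$ for a fixed $\gamma>0$, and $\Gamma$ comes neither from a net nor from a Steiner system, then $b(\Gamma)=O((\log\log n)^2)$; see Theorems~\ref{claw} and~\ref{sparse}.

\section{Preliminaries}

The facts on strongly regular graphs that we state without proof or reference can be found in~\cite{BM}.

\subsection{Notation}
Let $H$ be a permutation group. We write $x^H$ for the orbit of a point $x$, and $H_x$ and $H_{x,y}$ for pointwise stabilizers. The number of orbits of $H$ is denoted by $\omega(H)$. Averaging over $H$ is an orthogonal projection $P_H$, whose image consists of the real functions that are constant on the orbits. The indicator of a set $S$ is $1_S$, and $e_x=1_{\{x\}}$.

Throughout the paper, $\Gamma$ is a nontrivial strongly regular graph with parameters $(n,k,\lambda,\mu)$, and $n$ is sufficiently large. Since complementation preserves $\aut(\Gamma)$, we assume that $k\le(n-1)/2$. We denote by $A$ the adjacency matrix and by $N(x)$ the neighborhood of a vertex~$x$, and put $e(S,T)=\ip{1_S}{A1_T}$. Random vertices and points are always uniformly distributed.

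\subsection{Eigenvalues}
Besides the simple eigenvalue $k$, the matrix $A$ has two eigenvalues $r\ge1$ and $-m<-1$. They are integers unless $k=(n-1)/2$. We have
\begin{equation}\label{par}
k-\mu=rm,\qquad \lambda-\mu=r-m,\qquad k\lambda+(n-1-k)\mu=k(k-1).
\end{equation}
Put
$$
\delta=k/n,\qquad \theta=\max\{r,m\},\qquad \nu=\max\{\lambda,\mu\}.
$$
The expander mixing lemma states that for all vertex sets $S$ and $T$,
\begin{equation}\label{mix}
\bigl|e(S,T)-\delta|S||T|\bigr|\le\theta\sqrt{|S||T|}.
\end{equation}

Let $\tau\in\{r,-m\}$ have multiplicity $f$, and let $E$ be the orthogonal projection onto its eigenspace. The absolute bound $n\le f(f+3)/2$ gives $f\ge\sqrt n$. The matrix $B=(n/f)E$ commutes with $\aut(\Gamma)$ and has ones on the diagonal. Its entries at adjacent and nonadjacent pairs are, respectively,
\begin{equation}\label{cos}
B_1=\frac{\tau}{k}\quad\text{and}\quad B_2=-\frac{\tau+1}{n-1-k}.
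\end{equation}
Since $B^2=(n/f)B$, we have
\begin{equation}\label{row}
1+kB_1^2+(n-1-k)B_2^2=n/f.
\end{equation}

The next lemma is a variant of a bound of Babai~\cite{B14}.

\begin{lemma}\label{fix}
A nonidentity automorphism of $\Gamma$ fixes at most $\nu n/(k-r)$ vertices.
\end{lemma}
\begin{proof}
Let $F$ and $M$ be the sets of vertices fixed and moved by an automorphism $g\ne1$. A fixed neighbor of $x\in M$ is also a neighbor of $x^g$. Therefore
$$
\nu|M|\ge e(F,M)=\ip{1_F}{(kI-A)1_F}\ge(k-r)|F||M|/n.\qedhere
$$
\end{proof}

\subsection{Nets and Steiner systems}
A \emph{net} of order $u$ and degree $m$ is a set of $u^2$ points with $m$ partitions into lines of size~$u$, called parallel classes, such that lines from different classes meet in exactly one point. Its collinearity graph is a \emph{Latin square graph}. It has $\lambda=u-2+(m-1)(m-2)$ and $\mu=m(m-1)$.

A \emph{Steiner system} $S(2,m,v)$ is a set of $v$ points with a family of $m$-subsets, called blocks, such that any two points lie in exactly one block. Its \emph{Steiner graph} has the blocks as vertices, two blocks being adjacent if they meet. It has $\lambda=(v-1)/(m-1)-2+(m-1)^2$ and $\mu=m^2$.

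In both cases the least eigenvalue is $-m$, and the graph is graphic if $m=2$. Neumaier~\cite{N} showed that no other graphs occur when $\lambda$ is large compared to $m^2\mu$. We need the improvement of his theorem by Koolen, Lv, Markowsky, and Park, in the following weak form.

\begin{theorem}[\cite{KLMP}]\label{claw}
There is an absolute constant $C_0\ge2$ with the following property. If $m$ is an integer and $\lambda>C_0m\mu$, then $\Gamma$ is the Latin square graph of a net of degree~$m$ or the Steiner graph of a system $S(2,m,v)$.
\end{theorem}

\section{Dense graphs}\label{sdense}

\subsection{Splitting an orbit}
In this section we fix a small number $0<\eta\le1/20$, put $\gamma=\eta^3$, and assume that $\delta\ge n^{-\gamma}$. The constants implied by $O(\cdot)$ and $\Omega(\cdot)$ do not depend on~$\eta$.

Take for $\tau$ an eigenvalue of multiplicity $f\le n/2$, and put $\varepsilon=\max\{|B_1|,|B_2|\}$. Formula~\eqref{row}, applied to both eigenvalues, gives
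\begin{equation}\label{eps}
\varepsilon^2\le\frac1{\delta f}\quad\text{and}\quad \max\{\varepsilon,\theta/k\}\le n^{\gamma/2-1/4}\le\delta n^{-1/5}.
\end{equation}
By~\eqref{par}, we have $\min\{\lambda,\mu\}\le\delta k$ and $|\lambda-\mu|\le\theta$. Hence
\begin{equation}\label{nu}
\nu/n\le(1+o(1))\delta^2,
\end{equation}
and by Lemma~\ref{fix} a nonidentity automorphism fixes at most $(1+o(1))\delta n$ vertices. For every $H\le\aut(\Gamma)$ and every vertex $x$, we also have
\begin{equation}\label{avg}
\ip{e_x}{BP_He_x}\le\frac1{|x^H|}+\varepsilon.
\end{equation}

We say that a vertex $y$ \emph{splits} a set $S$ if both $S\cap N(y)$ and $S\setminus N(y)$ are nonempty. If $S$ is an orbit of $H$, these two parts are $H_y$-invariant.

\begin{lemma}\label{split}
A random vertex splits a set $S$ with $|S|\ge2$ with probability $\Omega(\min\{1,\delta|S|\})$. If $|S|>n^{2\gamma}$, then with probability $1-o(1)$ both parts have at least $\delta|S|/2$ vertices.
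\end{lemma}
\begin{proof}
Let $X$ be the number of neighbors of a random vertex in a set of size~$s$. Then $\mE X=\delta s$, and $\mE X(X-1)\le(1+o(1))\delta^2s(s-1)$ by~\eqref{nu}. The second statement follows from Chebyshev's inequality, because $\delta|S|\to\infty$ and $\delta\le1/2$.

For the first one, take a subset of $S$ of the largest size $s$ for which $(s-1)\delta\le1/2$. Then $s\ge2$ and $\delta s\ge\min\{1/2,\delta|S|\}$. The event $X=1$ implies that $S$ is split, and its probability is at least $\mE X-\mE X(X-1)\ge\delta s/3$.
\end{proof}

\subsection{Groups with few orbits}
We call an orbit \emph{small} if it has at most $a=n^{2\gamma}$ vertices, and \emph{large} if it has more than $n^\eta$ vertices.

\begin{lemma}\label{rank}
Let $H\le\aut(\Gamma)$ and $\omega(H)\le n^{1-2\eta}$. If $H$ has $s$ small orbits, then it has at least $s/36$ large orbits.
\end{lemma}
\begin{proof}
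We may assume that $s\ge1$. Let $u_1,\ldots,u_s$ be the indicators of the small orbits, scaled to have norm~$1$. The vectors $v_i=\sqrt{f/n}\,Bu_i$ are $H$-invariant, and their Gram matrix $M_0$ has entries $\ip{u_i}{Bu_j}$. These differ from the entries of the identity matrix by at most $a\varepsilon=o(1)$.

Let $T$ be the union of the orbits that are not large; thus $|T|\le n^{1-\eta}$. Denote by $M$ the Gram matrix of the restrictions of the $v_i$ to the complement of~$T$. Then $\rk M$ is at most the number of large orbits, and both $M$ and $M_0-M$ are positive semidefinite. The entries of $Bu_i-u_i$ are at most $\varepsilon\sqrt a$ in absolute value. So by~\eqref{eps}, the restriction of $v_i$ to $T$ has norm at most
$$
\sqrt{f/n}\,\bigl(1+\varepsilon\sqrt{a|T|}\bigr)\le\sqrt{1/2}+\sqrt{a|T|/(\delta n)}=\sqrt{1/2}+o(1).
$$
Consequently, $\tr M\ge s/3$, while $\tr M^2\le\tr M_0^2\le2s+(sa\varepsilon)^2$. It follows that
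\begin{equation}\label{rkM}
\rk M\ge\frac{(\tr M)^2}{\tr M^2}\ge\frac1{36}\min\{s,(a\varepsilon)^{-2}\}.
\end{equation}
On the other hand, the $v_i$ lie in the image of the projection $EP_H$. By~\eqref{avg},
$$
\rk M\le\tr(EP_H)\le f\,(\omega(H)/n+\varepsilon)=o(\delta f/a^2).
$$
Since $\delta f/a^2\le(a\varepsilon)^{-2}$, the minimum in~\eqref{rkM} equals~$s$.
\end{proof}

\begin{lemma}\label{double}
There is a set of at most $(1+O(\eta))\log n$ vertices whose pointwise stabilizer in $\aut(\Gamma)$ has more than $n^{1-2\eta}$ orbits.
\end{lemma}
\begin{proof}
Put $\alpha=1/(\eta^2\ln n)$ and $\Phi(H)=\sum_S|S|^\alpha$, where $S$ runs over the orbits of~$H$. Since $\alpha\le1$, refining a partition does not decrease such a sum, and $1\le\Phi(H)\le n$.

Suppose that $\omega(H)\le n^{1-2\eta}$. By Lemma~\ref{rank}, the contribution of the small orbits to $\Phi(H)$ is at most
$$
36\,(a/n^\eta)^\alpha\,\Phi(H)\le36\,e^{-1/(2\eta)}\,\Phi(H)=O(\eta)\,\Phi(H).
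$$
Let $S$ be any other orbit and $y$ a random vertex. By Lemma~\ref{split}, with probability $1-o(1)$ the orbits of $H_y$ inside $S$ contribute at least $2(\delta/2)^\alpha|S|^\alpha$ to $\Phi(H_y)$. As $\delta^\alpha\ge e^{-\eta}$ and $\alpha=o(1)$, some vertex $y$ satisfies
$$
\Phi(H_y)\ge(2-O(\eta))\,\Phi(H).
$$
Starting from $H=\aut(\Gamma)$, this step can be repeated at most $(1+O(\eta))\log n$ times.
\end{proof}

\subsection{Groups with many orbits}
We call an orbit \emph{tiny} if it has at most $\max\{1,1/(10\delta)\}$ vertices. By Lemma~\ref{split}, any other orbit is split by a random vertex with probability $\Omega(1)$.

\begin{lemma}\label{homog}
Let $H\le\aut(\Gamma)$ have $\omega>n^{1-2\eta}$ orbits, at least half of which are tiny. Then all but $o(n)$ vertices lie in orbits of size at most $C_1n/\omega$, where $C_1$ is an absolute constant.
\end{lemma}
\begin{proof}
From~\eqref{cos} we get $|B_2|\le5\delta|B_1|$ and $(n-1-k)B_2^2\le4kB_1^2$. The second inequality and~\eqref{row} imply that $kB_1^2\ge n/(10f)$.

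Put $\varphi(y)=1/|y^H|$ if $y^H$ is tiny, and $\varphi(y)=0$ otherwise. The sum of the values of $\varphi$ is the number $s\ge\omega/2$ of tiny orbits, and $\|\varphi\|^2\le s$. Hence
$$
\sum_x\bigl((A\varphi)(x)-\delta s\bigr)^2\le\theta^2s.
$$
Thus $(A\varphi)(x)\ge\delta s/2$ for all but $4\theta^2/(\delta^2s)=o(n)$ vertices. Let $x$ be a vertex with this property.

If a tiny orbit $S\not\ni x$ contains $j\ge1$ neighbors of~$x$, then the sum of $B_{xy}$ over $y\in S$ is at least $j|B_1|/2$ in absolute value. So $S$ contributes at least $jB_1^2/(4|S|)$ to $\|P_HBe_x\|^2$. Therefore
$$
\frac nf\,\ip{e_x}{BP_He_x}=\|P_HBe_x\|^2\ge\frac{B_1^2}4\bigl((A\varphi)(x)-1\bigr)=\Omega(\omega/f).
$$
Now~\eqref{avg} gives $1/|x^H|+\varepsilon=\Omega(\omega/n)$, and $\varepsilon=o(\omega/n)$ by~\eqref{eps}.
\end{proof}

\begin{lemma}\label{finish}
If $H\le\aut(\Gamma)$ has more than $n^{1-2\eta}$ orbits, then $b(H)=O(\eta\log n)$.
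\end{lemma}
\begin{proof}
Let $H\ne1$ and $\omega=\omega(H)$. We claim that some vertex $y$ satisfies
\begin{equation}\label{grow}
\omega(H_y)\ge\omega+\Omega(\min\{\omega,\delta n\}).
\end{equation}
This follows from Lemma~\ref{split} if fewer than half of the orbits are tiny. Otherwise, recall that $H$ moves at least $(1/2-o(1))n$ vertices. By Lemma~\ref{homog}, at least $n/3$ vertices $x$ satisfy $2\le|x^H|\le C_1n/\omega$. By Lemma~\ref{split}, the expected number of orbits split by a random vertex is at least a constant times the sum of $\min\{1/|x^H|,\delta\}$ over these~$x$. This proves~\eqref{grow}.

After $O(\eta\log n)$ applications of~\eqref{grow}, either the group is trivial or $\omega\ge\max\{20,4C_1\}\,\delta n$. Consider the latter case. Fewer than $10\delta n$ orbits are not tiny, so by Lemma~\ref{homog} all but $o(n)$ vertices $x$ satisfy $|x^H|\le1/(4\delta)$. In particular, $\delta\le1/4$.

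For such an $x$ and a random $y$, inequality~\eqref{nu} shows that $N(y)\cap x^H=\{x\}$ with probability at least $0.7\delta$. In this event $H_y$ fixes~$x$. For two independent random vertices $y$ and $y'$, the group $H_{y,y'}$ therefore fixes on average at least $(1-(1-0.7\delta)^2)(n-o(n))\ge1.2\,\delta n$ vertices. Hence it is trivial for some $y$ and~$y'$.
\end{proof}

Lemmas~\ref{double} and~\ref{finish} give the main result of this section.

\begin{theorem}\label{dense}
If $k\ge n^{1-\eta^3}$ and $n$ is large enough in terms of $\eta$, then $b(\Gamma)\le(1+O(\eta))\log n$.
\end{theorem}

\section{Abelian subgroups and the order of a permutation group}\label{sgroup}

Babai~\cite{B15} observed that his conjecture reduces to elementary abelian groups. We need a reduction of this kind with a very small loss.

\subsection{Large solvable subgroups}
For a finite group $G$, let $\sigma(G)$ be the product, over the composition factors $T$ of~$G$, of the largest order of a Sylow subgroup of~$T$. The following is a standard application of the Frattini argument.

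\begin{lemma}\label{frattini}
Every finite group $G$ has a solvable subgroup of order at least $\sigma(G)$.
\end{lemma}
\begin{proof}
Let $G\ne1$, let $L$ be a minimal normal subgroup, and let $Q$ be a Sylow subgroup of $L$ of order $\sigma(L)$. By induction, $G/L$ has a solvable subgroup $M/L$ of order at least $\sigma(G/L)$. By the Frattini argument, $M=LN_M(Q)$. Choose $S$ minimal subject to $Q\le S\le N_M(Q)$ and $LS=M$. By minimality, $(S\cap L)/Q$ lies in every maximal subgroup of $S/Q$, and so is nilpotent. Thus $S$ is solvable, and $|S|\ge|Q|\,|M/L|\ge\sigma(G)$.
\end{proof}

The classification of finite simple groups implies that for $|G|\ge4$,
\begin{equation}\label{cfsg}
\log|G|=O(\log\sigma(G)\cdot\log\log|G|).
\end{equation}
Indeed, the order formulas give $|T|<\sigma(T)^3$ for a simple group $T$ of Lie type. If $T$ is alternating of degree $d\ge5$, then $\log|T|\le d\log d$, $\sigma(T)\ge2^{d/2-2}$, and $d\le\log|T|$. The finitely many remaining nonabelian simple groups affect only the constant.

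\subsection{The order bound}
We also use a theorem of Glasby~\cite{G}: a solvable group of composition length $\ell\ge1$ has derived length less than $3\log\ell+9$.

\begin{theorem}\label{order}
Let $G$ be a permutation group of degree $d\ge4$ in which every abelian subgroup has a base of size at most $\beta$, where $\beta\ge1$. Then
$$
\log|G|=O\bigl(\beta\log d\cdot(\log(\beta\log d))^2\bigr).
$$
\end{theorem}
\begin{proof}
Let $S\le G$ be solvable of derived length $t\ge1$. The last nontrivial term of its derived series has a base of size at most~$\beta$. The pointwise stabilizer of this base in $S$ meets that term trivially, and so has derived length less than~$t$. By induction, $b(S)\le\beta t$, whence $\log|S|\le\beta t\log d$.

We may assume that $X=\log|G|\ge2$. Then $t=O(\log X)$ by Glasby's theorem. Lemma~\ref{frattini} and~\eqref{cfsg} now give $X=O(\beta\log d\cdot(\log X)^2)$, and the assertion follows.
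\end{proof}

\section{Sparse graphs}\label{ssparse}

\subsection{Stabilizers of adjacent vertices}
In this section we fix $\gamma>0$ and assume that $\delta\le n^{-\gamma}$ and $\lambda\le C_0m\mu$. Implied constants may depend on~$\gamma$. By~\eqref{par}, we have $\mu\le3\delta k$ and $r=O(m\mu)$. Hence $k=rm+\mu=O(m^2\delta k)$, that is, $1/m=O(\sqrt\delta)$. Since $r\le k/m$ and $\lambda,m\le\mu+r$, we obtain
\begin{equation}\label{small}
\mu=O(\delta^2n)\quad\text{and}\quad\max\{\theta,\nu\}=O(\sqrt\delta\,k).
\end{equation}
By Lemma~\ref{fix}, a nonidentity automorphism fixes $O(\sqrt\delta\,n)$ vertices.

We now take $\tau=r$, and put $\kappa=r/k$ and $\bar x=\sqrt{n/f}\,Ee_x$. The $\bar x$ are unit vectors with Gram matrix~$B$. Here $B_1=\kappa$, $B_2<0$, and $|B_2|=O(\delta)$.

Let $K\le\aut(\Gamma)$ be abelian. For vertices $x$ and $y$, put
$$
w(x)=\|P_K\bar x\|^2,\qquad d(x,y)=\frac{e(x^K,y^K)}{|x^K||y^K|},\qquad i(x,y)=|K:K_xK_y|.
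$$
These numbers depend only on the orbits of $x$ and~$y$. Note that $d(x,y)=|N(y)\cap x^K|/|x^K|$ and $i(x,y)=|x^K|/|x^{K_y}|$. Averaging the entries of $B$ over a pair of orbits, we get
\begin{equation}\label{centr}
\ip{P_K\bar x}{P_K\bar y}\le\kappa\,d(x,y)+1/|x^K|,\qquad w(x)\ge\kappa\,d(x,x)-O(\delta).
\end{equation}
Next, count the common neighbors of $x$ and the vertices of $x^K$. Since $\lambda-\mu\le r$, this gives
\begin{equation}\label{mean}
\frac1k\sum_{y\in N(x)}d(x,y)\le\frac1{|x^K|}+\frac\mu k+\kappa\,d(x,x)\le\frac1{|x^K|}+w(x)+O(\delta).
\end{equation}

The first inequality below is useful when $w(x)$ is small, and the second when it is large.

\begin{lemma}\label{key}
If $x$ and $y$ are adjacent, then $i(x,y)\ge1/d(x,y)$ and
$$
\|P_K\bar x-P_K\bar y\|^2\le i(x,y)\Bigl(\frac1{|x^K|}+\frac1{|y^K|}\Bigr).
$$
\end{lemma}
\begin{proof}
The first inequality holds because $x^{K_y}\subseteq N(y)\cap x^K$. To prove the second, put $P=P_{K_x}$ and $Q=P_{K_y}$. These projections commute, $P\bar x=\bar x$, and $Q\bar y=\bar y$. Hence
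$$
\ip{Q\bar x}{P\bar y}=\ip{P\bar x}{Q\bar y}=\ip{\bar x}{\bar y}=\kappa.
$$
No off-diagonal entry of $B$ exceeds $\kappa$. So $\|Q\bar x\|^2\le\kappa+1/|x^{K_y}|$ and $\|P\bar y\|^2\le\kappa+1/|y^{K_x}|$. The terms $\kappa$ cancel, and
$$
\|Q\bar x-P\bar y\|^2\le1/|x^{K_y}|+1/|y^{K_x}|.
$$
It remains to apply the projection $P_K$, which satisfies $P_KP=P_KQ=P_K$.
\end{proof}

\subsection{Shrinking the orbits}
We show that fixing two vertices makes the orbits of an abelian group polynomially smaller on a large set.

\begin{lemma}\label{round}
For every $c>0$ there is $c'>0$ such that the following holds for large~$n$. Let $K\le\aut(\Gamma)$ be abelian, and let at least $n/(\log n)^c$ vertices lie in $K$-orbits of size at most~$q_0$. Then there are vertices $y$ and $y'$, possibly equal, such that either $K_{y,y'}=1$, or at least $n/(\log n)^{c'}$ vertices lie in $K_{y,y'}$-orbits of size at most $q_0\delta^{1/20}$.
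\end{lemma}
\begin{proof}
We write $X\lesssim Y$ or $Y\gtrsim X$ if $X\le Y(\log n)^{C}$ for some $C$ depending only on~$c$. Any fixed positive power of $1/\delta$ outweighs such a factor.

Choose $q\le q_0$ and a $K$-invariant set $Z$ with $|Z|\gtrsim n$ such that $q\le|x^K|<2q$ for all $x\in Z$. By \eqref{mix} and~\eqref{small}, any set of size $\gtrsim n$ spans $\gtrsim nk$ edges. We shall use the following observation twice.\medskip

{\bf Claim.} {\it If a subgraph $\Delta$ of $\Gamma$ has $\gtrsim nk$ edges, then $\gtrsim n^2$ pairs of vertices have $\gtrsim\delta^2n$ common neighbors in~$\Delta$.}\medskip

Indeed, by convexity $\Delta$ has $\gtrsim nk^2=\delta^2n^3$ walks of length~$2$. At most $nk(1+\lambda)=O(\sqrt\delta\,nk^2)$ of them have equal or $\Gamma$-adjacent ends. Every other pair is joined by at most $\mu=O(\delta^2n)$ of these walks, and the claim follows.\medskip

Suppose first that $q\le\delta^{-1/4}$. A vertex $x\in Z$ has at most $2q\nu=O(\delta^{1/4}k)$ neighbors that are adjacent to another vertex of $x^K$. So $\gtrsim nk$ edges $xy$ inside $Z$ satisfy $N(y)\cap x^K=\{x\}$ and $N(x)\cap y^K=\{y\}$, and for these edges $K_x=K_y$. By the claim, some $K_y$ fixes $\gtrsim n$ vertices, and is therefore trivial.

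From now on, $q>\delta^{-1/4}$. Since $q^{3/4}<q\delta^{1/16}$, it suffices to find $y$ and $y'$ such that $\gtrsim n$ vertices lie in $K_{y,y'}$-orbits of size $\lesssim q^{3/4}$. Put
$$
p(x)=\max\{\delta,\ 2/q,\ w(x)\}.
$$
After passing to an invariant subset of $Z$ of size $\gtrsim n$, we may assume that the same one of the three terms attains the maximum for all $x\in Z$, and that $p\le p(x)<2p$ on $Z$ for some number~$p$.

By~\eqref{mean} and Markov's inequality, $\gtrsim nk$ edges $xy$ inside $Z$ satisfy $d(x,y)\lesssim p$. In the graph formed by these edges, repeatedly delete the orbits whose vertices have degree less than a quarter of the initial average degree. We obtain a graph $\Delta$ with $\gtrsim nk$ edges and minimum degree $\gtrsim k$. It contains either all or none of the edges of $\Gamma$ between any two orbits. For a vertex $x$ of $\Delta$, let $J(x)$ be the union of the orbits that contain a $\Delta$-neighbor of~$x$. By Lemma~\ref{key},
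\begin{equation}\label{i1}
i(x,y)\gtrsim1/p\quad\text{for all }y\in J(x).
\end{equation}
The degree of $x$ in $\Delta$ is the sum of $d(x,y)$ over $y\in J(x)$, whence $|J(x)|\gtrsim k/p$. If the maximum is attained by~$\delta$, then $|J(x)|\gtrsim n$ and the orbits of $K_x$ on $J(x)$ have size $\lesssim q\delta$, which proves the lemma directly. So we may assume that it is attained by $2/q$ or by~$w(x)$.

For vertices $y$ and $y'$ of $\Delta$, the average number of common $\Delta$-neighbors of a pair in $y^K\times y'^K$ equals
$$
\sum_{x\in J(y)\cap J(y')}d(x,y)\,d(x,y')\lesssim p^2\,|J(y)\cap J(y')|.
$$
By the claim, this average is $\gtrsim\delta^2n$ for $\gtrsim n^2$ pairs $(y,y')$. All these pairs satisfy
\begin{equation}\label{F}
|J(y)\cap J(y')|\gtrsim\delta^2n/p^2.
\end{equation}
If they all have $i(y,y')\ge q^{1/4}$, then for some $y$ there are $\gtrsim n$ vertices in $K_y$-orbits of size at most $2q^{3/4}$, and we are done. So let us fix a pair $(y,y')$ satisfying~\eqref{F} and $i(y,y')<q^{1/4}$, and put $F=J(y)\cap J(y')$.

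Denote by $W_x$ the group of characters of $K$ that are trivial on~$K_x$. Then $|W_x|=|x^K|$ and $|W_x\cap W_y|=i(x,y)$. Moreover, for every vertex $z$,
\begin{equation}\label{dual}
|z^{K_{y,y'}}|=|W_z|\,/\,|W_z\cap W_yW_{y'}|.
\end{equation}
For $x\in F$, the group $U_x=(W_x\cap W_y)(W_x\cap W_{y'})$ lies in $W_x\cap W_yW_{y'}$, and
\begin{equation}\label{U}
2q>|U_x|\ge i(x,y)\,i(x,y')/q^{1/4}.
\end{equation}
If the maximum were attained by $2/q$, then \eqref{i1} and~\eqref{U} would give $q\gtrsim q^{7/4}$, which is false. So it is attained by $w(x)$. Since $2/q\le w(x)\le\kappa+1/q$ by~\eqref{centr}, we have $p\le2\kappa=O(\sqrt\delta)$. Thus $|F|\gtrsim\delta n$ by~\eqref{F}.

For every edge $xz$ of $\Delta$, formula~\eqref{centr} gives
$$
\|P_K\bar x-P_K\bar z\|^2\ge w(x)+w(z)-2/q-2\kappa\,d(x,z)\ge p-2\kappa\,d(x,z)\ge p/2.
$$
Hence $i(x,z)\ge pq/4$ by Lemma~\ref{key}. Together with~\eqref{i1}, this shows that $i(x,z)\gtrsim q^{1/2}$ whenever $z\in J(x)$. By~\eqref{U}, we get $|U_x|\gtrsim q^{3/4}$ for $x\in F$. If also $z\in J(x)$, then $U_x$ and $W_x\cap W_z$ are subgroups of~$W_x$, and so
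$$
|W_z\cap U_x|\ge i(x,z)\,|U_x|/|W_x|\gtrsim q^{1/4}.
$$
By~\eqref{dual}, the orbits of $K_{y,y'}$ on $Z'=\bigcup_{x\in F}J(x)$ have size $\lesssim q^{3/4}$. Finally, \eqref{mix} and~\eqref{small} give
$$
k|F|\lesssim e(F,Z')\lesssim\delta|F||Z'|+k\sqrt{\delta|F||Z'|}.
$$
Therefore $|Z'|\gtrsim\min\{n,|F|/\delta\}\gtrsim n$, as required.
\end{proof}

\begin{theorem}\label{sparse}
Let $\gamma>0$ be fixed. If $k\le n^{1-\gamma}$ and $\lambda\le C_0m\mu$, then every abelian subgroup of $\aut(\Gamma)$ has a base of bounded size, and $b(\Gamma)=O((\log\log n)^2)$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{round} to an abelian subgroup repeatedly, starting from $q_0=n$. Each application divides $q_0$ by at least $n^{\gamma/20}$. Hence the group becomes trivial after at most $20/\gamma+1$ applications, which proves the first statement.

By Theorem~\ref{order}, we have $\log|\aut(\Gamma)|=O(\log n\,(\log\log n)^2)$. A nonidentity automorphism fixes $t$ independent random vertices with probability at most $n^{-\gamma t/3}$. By the union bound, there is a base of size at most $t$ as soon as $n^{\gamma t/3}\ge|\aut(\Gamma)|$.
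\end{proof}

\section{Graphs of nets and Steiner systems}\label{sgeom}

In the first two subsections, $\Gamma$ is a Latin square graph or a Steiner graph with $m\ge3$ and $\lambda>C_0m\mu$. By a \emph{line} we mean a line of the net, or the set of blocks through a point of the Steiner system. The formulas for $\lambda$ and $\mu$ show that a line has more than $m^2$ vertices, and that $v\ge m^4$ in the Steiner case.

Every vertex is on $m$ lines, and a vertex off a line has at most $m$ neighbors on it. So a clique that is not contained in a line has at most $m^2$ vertices. Consequently, $\aut(\Gamma)$ permutes the lines, and can be identified with the automorphism group of the net or of the Steiner system.

\subsection{Latin square graphs}
Here the doubling argument familiar from~\cite{Mi} is enough.

\begin{lemma}\label{latin}
In the Latin square case, $b(\Gamma)\le4+\frac12\log n$.
\end{lemma}
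\begin{proof}
Fix a vertex and three of its neighbors on different lines through it. The stabilizer preserves three parallel classes, and these form a Latin square of order $\sqrt n$. For any subgroup of this stabilizer, the three lines through a fixed point are invariant, and invariant lines from different classes meet in a fixed point. So its fixed points form a subsquare. A proper subsquare of a Latin square has at most half its order. Hence fixing a further vertex that is not yet fixed at least doubles the order of the subsquare.
\end{proof}

\subsection{Steiner graphs}
We let $G=\aut(\Gamma)$ act on the $v$ points of the system, and measure bases in this action until Theorem~\ref{steiner}. Bases of size $O(\log v)$ were found in \cite{BW,CST}, but we need control of the constant.

If $g\in G$ moves a point $x$, then a block through $x$ with two fixed points must contain $x^g$. So a nonidentity element fixes at most
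\begin{equation}\label{stfix}
(v-1)/(m-1)+m\le2v/m\le2v/3
\end{equation}
points.

We use a random tree of pairwise independent points, an idea due to Babai and Wilmes~\cite{BW}. Given points $x\ne y$, the \emph{proper $y$-children} of $x$ are the other $m-2$ points of the block through $x$ and~$y$, listed in a uniformly random order. If $x=y$, they are $m-2$ copies of~$x$. The root of the tree is labeled by a random point, and each subsequent level is of one of two kinds.
\begin{enumerate}
\item At a \emph{single} level, we choose a random point~$y$. A node labeled $x$ gets $m-1$ children, labeled by $x$ and by its proper $y$-children.
\item At a \emph{double} level, we choose random points $y$ and~$y'$. A node labeled $x$ gets $2(m-2)$ children, labeled by its proper $y$-children and $y'$-children.
\end{enumerate}
All choices are independent, including the orderings at different nodes. The label of the root and the points chosen at the levels are called the \emph{seeds}.

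\begin{lemma}\label{tree}
The labels at each level are uniformly distributed and pairwise independent. The expected number of points that do not occur among $L$ given nodes of a level is at most $v^2/L$.
\end{lemma}
\begin{proof}
We use induction on the level. For fixed $y$, passing to a given child preserves the uniform distribution. This gives uniformity, and also independence for children of different nodes. For fixed $x$ and random $y$, each proper $y$-child of $x$ is uniformly distributed. So it is independent of $x$ and of the proper $y'$-children of~$x$. Finally, two proper $y$-children of a random $x$ coincide with probability $1/v$, and are then uniform; otherwise they form a uniformly distributed pair of distinct points. This proves the first statement. By Chebyshev's inequality, a given point is missed with probability at most $v/L$.
\end{proof}

Put $t=\lceil\log_{m-1}(10v)\rceil$ and $\xi=1/(100mt)$. Since $v\ge m^4$, we have $\xi v\ge\sqrt v$.

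\begin{lemma}\label{rainbow}
Let $H\le G$. If $m=3$, or if every orbit of $H$ has at most $\xi v$ points, then $b(H)\le t+1$.
\end{lemma}
\begin{proof}
Take a tree with $t$ single levels, and select $10v$ of its leaves in advance. Call a proper child \emph{bad} if its label lies in the same $H$-orbit as that of another proper child of the same node. By Lemma~\ref{tree}, this has probability at most $(m-3)\xi$. Call a leaf \emph{good} if its path from the root contains no bad node. By induction along the path, the stabilizer of the seeds in $H$ fixes the label of every good leaf.

On average, at most $10v\cdot tm\xi=v/10$ selected leaves are not good, and at most $v/10$ points are missed by the selected leaves. So for some choice of the $t+1$ seeds, their stabilizer fixes at least $4v/5$ points. By~\eqref{stfix}, it is trivial.
\end{proof}

\begin{lemma}\label{orbits}
There is a set of at most $\log_{m-1}v+o(\log v)$ points whose pointwise stabilizer in $G$ has no orbit with more than $\xi v$ points.
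\end{lemma}
\begin{proof}
Suppose first that $\log m\le(\log\log v)^3$. Put $j=\lceil\log(m/\xi^2)\rceil$, so that $j=O((\log\log v)^3)$ and $(2m)^j\le v$. Take $j$ double levels, followed by the least number of single levels for which the number $L$ of leaves is at least $v/\xi$. Then $L\le mv/\xi$, and there are at most $\log_{m-1}v+O(j)$ seeds.

By Lemma~\ref{tree}, for some choice of the seeds all but $\xi v$ points label a leaf. Divide the leaves into $2^j$ classes according to which of the two seeds their paths use at each double level. The set of labels of a class depends only on the seeds, so it is invariant under their stabilizer. It has at most $L/2^j\le\xi v$ points. The set of missed points is invariant as well, and the lemma follows in this case.

Now let $\log m>(\log\log v)^3$, and let $K\le G$ be abelian. Fixing a point of a $K$-orbit fixes the whole orbit. By~\eqref{stfix}, after fixing $O(t)$ points in orbits of size greater than $\xi v$, no such orbit remains. Hence $b(K)=O(t)$ by Lemma~\ref{rainbow}. Since $t=O(\log v/(\log\log v)^3)$, Theorem~\ref{order} gives $\log|G|=o((\log v)^2)$.

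Starting from $G$, keep fixing a point in an orbit of size greater than $\xi v$ as long as there is one. Each step divides the order of the group by at least $\sqrt v$. So the process stops after $o(\log v)$ steps.
\end{proof}

\begin{theorem}\label{steiner}
In the Steiner case, $b(\Gamma)\le\log n$ for large~$n$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{rainbow} and~\ref{orbits}, the group $G$ has a base consisting of $(1+o(1))\log v$ points if $m=3$, and of at most $2\log_{m-1}v+o(\log v)$ points if $m\ge4$. Since $2/\log3<1.3$, in either case there is a base with at most $1.3\log v$ points.

Any two points can be fixed by fixing three blocks, namely the block through both and one further block through each. Thus $b(\Gamma)\le1.95\log v+3$. As $n=v(v-1)/(m(m-1))$, this proves the theorem when $m\le v^{1/100}$. For larger $m$, the base above has $o(\log v)$ points, and $n\ge v$.
\end{proof}

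\subsection{Proof of Theorem~\ref{main}}
Fix a small $\eta>0$, and let $\Gamma$ be nontrivial and nongraphic, with $k\le(n-1)/2$ and $n$ large in terms of~$\eta$. If $k\ge n^{1-\eta^3}$, then $b(\Gamma)\le(1+O(\eta))\log n$ by Theorem~\ref{dense}.

Otherwise, $m$ is an integer. If $\lambda\le C_0m\mu$, then $b(\Gamma)\le\log n$ by Theorem~\ref{sparse} with $\gamma=\eta^3$. If $\lambda>C_0m\mu$, then by Theorem~\ref{claw} the graph $\Gamma$ is a Latin square graph or a Steiner graph, and $m\ge3$ because $\Gamma$ is nongraphic. In this case $b(\Gamma)\le\log n$ by Lemma~\ref{latin} or Theorem~\ref{steiner}.

Since $\eta$ is arbitrary and the constant in $O(\eta)$ is absolute, $b(\Gamma)\le(1+o(1))\log n$.\qed

\begin{thebibliography}{99}

\bibitem{B80} L.~Babai, \emph{On the complexity of canonical labeling of strongly regular graphs}, SIAM J. Comput. \textbf{9} (1980), 212--216.

\bibitem{B14} L.~Babai, \emph{On the automorphism groups of strongly regular graphs I}, Proc. 5th ITCS, 2014, 359--368.

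\bibitem{B15} L.~Babai, \emph{On the automorphism groups of strongly regular graphs II}, J. Algebra \textbf{421} (2015), 560--578.

\bibitem{BCSTW} L.~Babai, X.~Chen, X.~Sun, S.-H.~Teng, and J.~Wilmes, \emph{Faster canonical forms for strongly regular graphs}, Proc. 54th FOCS, 2013, 157--166.

\bibitem{BW} L.~Babai and J.~Wilmes, \emph{Quasipolynomial-time canonical form for Steiner designs}, Proc. 45th STOC, 2013, 261--270.

\bibitem{BM} A.~E.~Brouwer and H.~Van Maldeghem, \emph{Strongly Regular Graphs}, Cambridge University Press, 2022.

\bibitem{CST} X.~Chen, X.~Sun, and S.-H.~Teng, \emph{Multi-stage design for quasipolynomial-time isomorphism testing of Steiner $2$-systems}, Proc. 45th STOC, 2013, 271--280.

\bibitem{DGMN} R.~Dbouk, J.~Germany, A.~E.~Mouawad, and S.~Najem, \emph{Probing the symmetries of strongly regular graphs and a resolution of two conjectures of Babai}, arXiv:2612.24914 (2026).

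\bibitem{G} S.~P.~Glasby, \emph{The composition and derived lengths of a soluble group}, J. Algebra \textbf{120} (1989), 406--413.

\bibitem{KLMP} J.~Koolen, C.~Lv, G.~Markowsky, and J.~Park, \emph{An improved bound for strongly regular graphs with smallest eigenvalue $-m$}, arXiv preprint (2025).

\bibitem{Mi} G.~L.~Miller, \emph{On the $n^{\log n}$ isomorphism technique}, Proc. 10th STOC, 1978, 51--58.

\bibitem{N} A.~Neumaier, \emph{Strongly regular graphs with smallest eigenvalue $-m$}, Arch. Math. \textbf{33} (1979), 392--400.

\bibitem{S} D.~A.~Spielman, \emph{Faster isomorphism testing of strongly regular graphs}, Proc. 28th STOC, 1996, 576--584.

\bibitem{WL} \emph{The Weisfeiler--Leman dimension of strongly regular graphs}, arXiv:2612.29404 (2026).

\end{thebibliography}

\end{document}
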